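\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\vct}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Ehr}{\operatorname{Ehr}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\des}{\operatorname{des}}
\newcommand{\pk}{\operatorname{pk}}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title{Gamma-Positivity and Nonreal Zeros for\\ Minkowski Sums of Cross Polytopes}
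\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dai, Hou, Liu, Thawinrak and Wang asked for the $h^*$-polynomials of Minkowski sums of simplices and of cross polytopes. We express both as sums over words, counted by descents in the first case and by peaks in the second. For cross polytopes, both parts of the symmetric decomposition of the $h^*$-polynomial are $\gamma$-positive, so its coefficients are alternatingly increasing and unimodal. Using the recent theorem of Larson and Stapledon on Schur coefficients of matroids, we extend this to the sign-symmetrization of an arbitrary integral polymatroid, once a single cross polytope is added. The added summand cannot be omitted. In contrast with zonotopes and preorder polytopes, real-rootedness fails in both families, already for two summands. Finally, we prove that the numbers of lattice points in the dilates of any Minkowski sum of coordinate simplices form a log-concave sequence.
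\end{abstract}

\section{Introduction}\label{sec:intro}

The shape of the $h^*$-polynomial is one of the main open subjects in the Ehrhart theory of \emph{generalized permutohedra}. De Loera, Haws and K\"oppe \cite{DHK} conjectured that it is unimodal for matroid polytopes. Ferroni \cite{Ferroni} conjectured that it is real-rooted, which Fu \cite{Fu} recently disproved. Minkowski sums of simplices \cite{Postnikov} are better behaved. They are Ehrhart positive, and real-rootedness is known for zonotopes \cite{BJM} and for the preorder polytopes of Athanasiadis and Chapoton \cite{AC,Preorder}. Dai, Hou, Liu, Thawinrak and Wang \cite{DHLTW} proved Ehrhart positivity for the type B counterpart, Minkowski sums of cross polytopes. They asked whether the results on $h^*$-polynomials of preorder polytopes extend to the two full families \cite[Problem 5.2]{DHLTW}. We take up this question here.

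For a nonempty subset $I$ of $[n]=\{1,\dots,n\}$, write
\[
\Delta_I^0:=\conv(\vct 0,\vct e_i\mid i\in I),\qquad
\diamondsuit_I:=\conv(\pm\vct e_i\mid i\in I).
\]
As in \cite{DHLTW}, a list $I_1,\dots,I_m$ of such subsets is encoded by a bipartite graph $G$, and we put
\[
P_G:=\Delta^0_{I_1}+\dots+\Delta^0_{I_m},\qquad
Q_G:=\diamondsuit_{I_1}+\dots+\diamondsuit_{I_m}.
\]
Subsets may be repeated, so this includes all sums with nonnegative integer coefficients. After deleting unused coordinates, we may assume that $I_1\cup\dots\cup I_m=[n]$. Both polytopes then have dimension $n$. The set of \emph{$G$-draconian sequences} is
\[
D(G):=\Bigl\{\vct a\in\Z_{\ge0}^m\Bigm| \sum_{i\in J}a_i\le\Bigl|\bigcup_{i\in J}I_i\Bigr|\text{ for all }J\subset[m]\Bigr\}.
\]
Its elements with coordinate sum $n$ are called \emph{bases}.

\begin{definition}\label{def:words}
A letter $i\in[m]$ is \emph{passive} for a base $\vct a$ if $\vct a-\vct e_i+\vct e_j$ is a base for some $j<i$, and \emph{active} otherwise. Let $W(G)$ be the set of words $w=w_1\cdots w_n$ over $[m]$ whose content is a base. If $w$ has content $\vct a$, order $\{0\}\cup[m]$ by listing the passive letters increasingly, then $0$, and then the active letters increasingly. Denote this order by $\prec$, put $w_0:=0$, and define
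\begin{gather*}
\Des(w):=\{0\le j<n\mid w_j\succ w_{j+1}\},\qquad \des(w):=|\Des(w)|,\\
\pk(w):=|\{1\le j<n\mid j-1\notin\Des(w),\ j\in\Des(w)\}|.
\end{gather*}
Let $W^+(G)$ and $W^-(G)$ consist of the words whose first letter is active and passive, respectively.
\end{definition}

\begin{theorem}[Descent and peak formulas]\label{thm:formulas}
For every $G$, we have $h^*_{P_G}(z)=\sum_{w\in W(G)}z^{\des(w)}$ and
\[
h^*_{Q_G}(z)=\sum_{w\in W^+(G)}(4z)^{\pk(w)}(1+z)^{n-2\pk(w)}
+2z\sum_{w\in W^-(G)}(4z)^{\pk(w)}(1+z)^{n-1-2\pk(w)}.
\]
\end{theorem}

The two sums in the second formula are the two parts of the \emph{symmetric decomposition} of $h^*_{Q_G}$, recalled in Section \ref{sec:prelim}. Both are visibly $\gamma$-positive. This property extends well beyond sums with nonnegative coefficients. For an integral polymatroid $P\subset\R^n_{\ge0}$, let
\[
Q(P):=\{\vct x\in\R^n\mid (|x_1|,\dots,|x_n|)\in P\}.
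\]
Thus $Q(P_G)=Q_G$. In general, $Q(P)$ is a Minkowski sum and difference of cross polytopes.

\begin{theorem}[$\gamma$-positivity]\label{thm:gamma}
Let $Q$ be either
\begin{enumerate}
\item[(a)] the polytope $Q_G$ for any $G$, or
\item[(b)] the polytope $Q(P)+\diamondsuit_{[n]}$ for any integral polymatroid $P\subset\R^n_{\ge0}$.
\end{enumerate}
Then both parts of the symmetric decomposition of $h^*_Q(z)$ are $\gamma$-positive. In particular,
\begin{equation}\label{eq:alt}
h_0^*\le h_n^*\le h_1^*\le h_{n-1}^*\le\dots\le h^*_{\lfloor(n+1)/2\rfloor},
\end{equation}
and $h^*_Q(z)$ is unimodal.
\end{theorem}

Part (b) needs no representability assumption. It rests on the nonnegativity of Schur coefficients of matroids, proved by Larson and Stapledon \cite{LS}. Example \ref{ex:sharp} shows that $\gamma$-positivity can fail for $Q(P)$ itself. The inequalities \eqref{eq:alt} were known for centrally symmetric zonotopes \cite{BJM}. Unimodality alone is also accessible through the Lefschetz theorem of Adiprasito, Papadakis and Petrotou \cite{APP}, which applies to polytopes with the integer decomposition property whose canonical module is generated in low degree. That method does not give $\gamma$-positivity.

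Real-rootedness, on the other hand, extends to neither family.

\begin{theorem}[Nonreal zeros]\label{thm:zeros}
There are infinitely many pairs $I,J\subset[n]$ with $|I\cap J|=3$ for which the $h^*$-polynomial of $\Delta^0_I+\Delta^0_J$ has a nonreal zero. There are infinitely many pairs with $|I\cap J|=2$ for which the $h^*$-polynomial of $\diamondsuit_I+\diamondsuit_J$ has a nonreal zero.
\end{theorem}

The closest earlier examples are the rank-two matroids of Fu \cite{Fu}, whose base polytopes are not Minkowski sums of simplices. Our proof passes to a limit involving Bessel functions, an idea that goes back to Br\"and\'en's counterexamples to the Neggers--Stanley conjecture \cite{Branden}.

Our last result concerns the Ehrhart polynomial $i(P,t)=|tP\cap\Z^n|$. Log-concavity of its values is weaker than real-rootedness of $h^*_P$, and was proposed as a general question by Ferroni and Higashitani \cite{FH}. It holds for every sum of simplices.

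\begin{theorem}[Log-concavity]\label{thm:logconcave}
For every $G$ and every integer $t\ge1$,
\[
\frac{i(P_G,t+1)}{i(P_G,t)}\ \le\ \max_{\vct a\in D(G)}\prod_{i=1}^m\Bigl(1+\frac{a_i}{t}\Bigr)\ \le\ \frac{i(P_G,t)}{i(P_G,t-1)}.
\]
\end{theorem}

These results fall short of the main open problem. We do not settle the conjecture of De Loera, Haws and K\"oppe, and we do not prove that $h^*_{P_G}$ or $h^*_{Q_G}$ is log-concave.

\subsection*{Paper Organization}
Section \ref{sec:prelim} collects the results that we quote. Section \ref{sec:words} proves Theorems \ref{thm:formulas} and \ref{thm:gamma}, Section \ref{sec:zeros} proves Theorem \ref{thm:zeros}, and Section \ref{sec:logconcave} proves Theorem \ref{thm:logconcave}. Section \ref{sec:questions} lists open problems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ehrhart Theory}
For an $n$-dimensional lattice polytope $P\subset\R^n$, the $h^*$-polynomial is defined by
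\[
\Ehr_P(z):=\sum_{t\ge0}i(P,t)z^t=\frac{h^*_P(z)}{(1-z)^{n+1}}.
\]
It has nonnegative coefficients and constant term $1$. It can be written uniquely as
\[
h^*_P(z)=A(z)+zB(z),\qquad A(z)=z^nA(1/z),\quad B(z)=z^{n-1}B(1/z).
\]
This is its \emph{symmetric decomposition} \cite{Stapledon}. We call $A$ \emph{$\gamma$-positive} if it is a nonnegative combination of the polynomials $z^j(1+z)^{n-2j}$, and likewise for $B$ with $n-1$ in place of $n$. The coefficients of a $\gamma$-positive polynomial increase up to its center of symmetry. Since
\[
h^*_{n-j}-h^*_j=B_j-B_{j-1}\qquad\text{and}\qquad h^*_{j+1}-h^*_{n-j}=A_{j+1}-A_j,
\]
the $\gamma$-positivity of $A$ and $B$ implies \eqref{eq:alt}.

\subsection{Polymatroids and Minkowski Sums}
Let $f:2^{[m]}\to\Z_{\ge0}$ be monotone and submodular, with $f(\varnothing)=0$. Write $\vct a(J)=\sum_{i\in J}a_i$ and $|\vct a|=\vct a([m])$. The \emph{integral polymatroid} of $f$ is the polytope of all $\vct a\in\R^m_{\ge0}$ with $\vct a(J)\le f(J)$ for every $J$. Its set $D$ of lattice points is a \emph{discrete polymatroid}, and the elements with $|\vct a|=f([m])$ are its bases. The set $D(G)$ is an example.

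\begin{lemma}[\cite{Edmonds,HH}]\label{lem:polymatroid}
Let $D$ be a discrete polymatroid.
\begin{enumerate}
\item Every element of $D$ lies coordinatewise below a base.
\item If $\vct a,\vct a'$ are bases and $a_j'>a_j$, then there is an $i$ with $a_i'<a_i$ such that $\vct a-\vct e_i+\vct e_j$ is a base.
\item For $\vct a\in D$, the set $J=\{i\mid\vct a+\vct e_i\notin D\}$ satisfies $\vct a(J)=f(J)$.
\end{enumerate}
\end{lemma}

For $k\in\Z$, define $c(a,k)$ and $\bar c(a,k)$ by
\begin{equation}\label{eq:c}
\sum_{a\ge0}c(a,k)u^a=\Bigl(\frac{1+u}{1-u}\Bigr)^k,\qquad
\bar c(a,k):=\sum_{j=0}^ac(j,k).
\end{equation}

\begin{lemma}[{\cite[Theorem 11.3]{Postnikov}, \cite[Theorem 1.4]{DHLTW}}]\label{lem:count}
For $k_1,\dots,k_m\in\Z_{\ge0}$,
\[
\Bigl|\sum_ik_i\Delta^0_{I_i}\cap\Z^n\Bigr|=\sum_{\vct a\in D(G)}\prod_i\binom{k_i+a_i-1}{a_i},\qquad
\Bigl|\sum_ik_i\diamondsuit_{I_i}\cap\Z^n\Bigr|=\sum_{\vct a\in D(G)}\prod_ic(a_i,k_i).
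\]
\end{lemma}

\subsection{Schur Coefficients of Matroids}
Let $X_E$ be the permutohedral variety of a finite set $E$. It has dimension $|E|-1$, and its torus-fixed points are indexed by the linear orders $\sigma$ of $E$. A matroid $M$ on $E$ has a tautological class $\mathcal S_M^\vee$ on $X_E$ \cite{BEST}. Its equivariant Chern roots at $\sigma$ are the variables $\tau_i$, where $i$ runs over the lexicographically first basis for $\sigma$. For connected $M$, the degrees of its Schur classes are the coefficients of the Chow class of $M$ in the Schubert basis \cite{BEST}. Their nonnegativity was conjectured by Berget and Fink \cite{BF}.

\begin{theorem}[Larson--Stapledon \cite{LS}]\label{thm:LS}
For every connected matroid $M$ on $E$ and every partition $\lambda$ of $|E|-1$, we have $\int_{X_E}s_\lambda(\mathcal S_M^\vee)\ge0$.
\end{theorem}

\section{Descents, Peaks and $\gamma$-Positivity}\label{sec:words}

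\subsection{Partitioning the draconian sequences}
The sums in Lemma \ref{lem:count} contain terms of every degree up to $n$. We first group them into blocks of degree exactly $n$. The grouping is the standard one by internal activity; compare \cite{Kalman}.

\begin{lemma}\label{lem:blocks}
The set $D(G)$ is the disjoint union, over all bases $\vct a$, of the blocks
\[
\{\vct x\in\Z^m_{\ge0}\mid \vct x\le\vct a\text{ and }x_i=a_i\text{ for every letter $i$ that is passive for }\vct a\}.
\]
\end{lemma}
\begin{proof}
Let $\vct x\le\vct a$, where $\vct a$ is a base. We show that $\vct x$ lies in the block of $\vct a$ if and only if $\vct a$ is the lexicographically largest base above $\vct x$. Together with Lemma \ref{lem:polymatroid}(1), this proves the statement.

If $x_i<a_i$ for a passive $i$, then some $\vct a-\vct e_i+\vct e_j$ with $j<i$ is a larger base above $\vct x$. Conversely, let $\vct a'\ge\vct x$ be a larger base, and let $j$ be the first index with $a_j'\ne a_j$. Then $a_j'>a_j$. Lemma \ref{lem:polymatroid}(2) gives an $i$ with $a_i'<a_i$ such that $\vct a-\vct e_i+\vct e_j$ is a base. Necessarily $i>j$. Hence $i$ is passive and $x_i\le a_i'<a_i$.
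\end{proof}

\subsection{Counting by words}
This subsection adapts the enriched $P$-partitions of Stembridge \cite{Stembridge} and Petersen \cite{Petersen}, which Ohsugi and Tsuchiya \cite{OT} used for enriched chain polytopes.

Fix $\vct a\in\Z_{\ge0}^m$ with $|\vct a|=n$, and any division of the letters into active and passive ones. This determines $\prec$, $\Des$ and $\pk$ as in Definition \ref{def:words}. Consider the symbols
\[
0<\bar1<1<\bar2<2<\dots<\bar t<t.
\]
A \emph{$t$-filling} assigns to each letter $i$ a multiset of $a_i$ symbols. No barred symbol may be repeated in this multiset, and $0$ is allowed only if $i$ is active. By \eqref{eq:c}, a passive letter has $c(a_i,t)$ choices and an active letter has $\bar c(a_i,t)$ choices. If barred symbols are forbidden, these numbers become $\binom{t+a_i-1}{a_i}$ and $\sum_{j\le a_i}\binom{t+j-1}{j}$.

List the $n$ pairs (symbol, letter) of a filling in increasing order of symbols. Break ties by $\prec$-increasing letters if the symbol is unbarred, and by $\prec$-decreasing letters if it is barred. The resulting sequence of letters is the \emph{word} of the filling.

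\begin{lemma}\label{lem:word}
Let $w$ have content $\vct a$, and let $N_w(t)$ be the number of $t$-fillings with word $w$. Then
\[
(1-z)^{n+1}\sum_{t\ge0}N_w(t)z^t=
\begin{cases}
(4z)^{\pk(w)}(1+z)^{n-2\pk(w)}&\text{if $w_1$ is active},\\
2z\,(4z)^{\pk(w)}(1+z)^{n-1-2\pk(w)}&\text{if $w_1$ is passive}.
\end{cases}
\]
If barred symbols are forbidden, the right side is replaced by $z^{\des(w)}$.
\end{lemma}
\begin{proof}
Fillings with word $w$ correspond to sequences of symbols $0=s_0\le s_1\le\dots\le s_n$ subject to the following rule. If $s_j=s_{j+1}$, then $j\in\Des(w)$ when this symbol is barred, and $j\notin\Des(w)$ when it is not. Indeed, the rule forces the letters sharing a barred symbol to be distinct. It also forces the letters with symbol $0$ to come after $w_0=0$ in the order $\prec$, so that they are active.

Record $s_j$ by its number $g_j$ and a sign $\epsilon_j$, which is $-$ if $s_j$ is barred and $+$ otherwise. Thus $g_0=0$ and $\epsilon_0=+$. The equality $g_j=g_{j+1}$ is allowed
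\begin{itemize}
\item always, if $(\epsilon_j,\epsilon_{j+1})=(-,+)$, and never, if it is $(+,-)$;
\item exactly when $j\notin\Des(w)$, if it is $(+,+)$;
\item exactly when $j\in\Des(w)$, if it is $(-,-)$.
\end{itemize}
So for fixed $\epsilon$, we count sequences $0=g_0\le\dots\le g_n\le t$ that increase strictly at the positions in
\[
S_\epsilon=\{j\in\Des(w)\mid\epsilon_j=+\}\cup\{0\le j<n\mid j\notin\Des(w),\ \epsilon_{j+1}=-\}.
\]
These conditions already force $g_j\ge1$ whenever $\epsilon_j=-$. The generating function of the count is $z^{|S_\epsilon|}/(1-z)^{n+1}$. If all signs are $+$, then $S_\epsilon=\Des(w)$, which gives the last assertion.

The sum $\sum_\epsilon z^{|S_\epsilon|}$ factors over the signs. The fixed sign $\epsilon_0$ contributes $z$ if $0\in\Des(w)$, that is, if $w_1$ is passive. For $1\le j\le n$, the sign $\epsilon_j$ contributes
\[
2z\ \text{ if } j-1\notin\Des(w),\ j\in\Des(w);\qquad
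2\ \text{ if } j-1\in\Des(w),\ j\notin\Des(w);\qquad
1+z\ \text{ otherwise}.
\]
The first case occurs $\pk(w)$ times. The first two cases alternate, and $n\notin\Des(w)$. Hence the second case occurs $\pk(w)$ times if $w_1$ is active, and $\pk(w)+1$ times if it is passive.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:formulas} and \ref{thm:gamma}(a)]
Put $k_1=\dots=k_m=t$ in Lemma \ref{lem:count}, and group the terms by Lemma \ref{lem:blocks}. For $Q_G$, the block of $\vct a$ contributes
\[
\prod_{i\text{ active}}\bar c(a_i,t)\prod_{i\text{ passive}}c(a_i,t),
\]
which is the number of $t$-fillings. For $P_G$, it contributes the number of $t$-fillings without barred symbols. Lemma \ref{lem:word} now gives Theorem \ref{thm:formulas}. The formula for $h^*_{Q_G}$ has the form $A+zB$, with $A$ and $B$ $\gamma$-positive and of the required symmetry. Theorem \ref{thm:gamma}(a) follows.
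\end{proof}

\begin{example}
Let $I_1=\{1,2\}$ and $I_2=\{1\}$. The bases are $(2,0)$ and $(1,1)$, and the letter $2$ is passive for the latter. The words $11$, $12$, $21$ have descent sets $\varnothing$, $\{1\}$, $\{0\}$. Hence $h^*_{P_G}=1+2z$ and
\[
h^*_{Q_G}=(1+z)^2+4z+2z(1+z)=1+8z+3z^2.
\]
\end{example}

\subsection{Arbitrary polymatroids}
Let $P\subset\R^n_{\ge0}$ be an integral polymatroid. There are integers $y_I$, possibly negative, with $P=\sum_Iy_I\Delta^0_I$ as a signed Minkowski sum \cite{ABD}. Here $I$ runs over all nonempty subsets of $[n]$. Let $D$ be the set of draconian sequences $(a_I)$ for this list of subsets.

Let $\Lambda$ be the ring of symmetric functions, and let $H(u)=\sum_{a\ge0}h_au^a$ be the generating series of the complete symmetric functions. Define
\[
\mathcal F_j:=\sum_{\vct a\in D,\ |\vct a|=j}\ \prod_I[u^{a_I}]\,H(u)^{y_I}\ \in\Lambda.
\]
Individual terms of this sum may have negative coefficients, but the total does not.

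\begin{lemma}\label{lem:schur}
For $0\le j\le n$, the symmetric function $\mathcal F_j$ is Schur positive.
\end{lemma}
\begin{proof}
Let $R\subset\R^E$ be a lattice generalized permutohedron, and let $\vct v_\sigma$ be its lexicographically largest vertex for the order $\sigma$. If two orders differ by an adjacent transposition of $i$ and $i'$, their vertices differ by a multiple of $\vct e_i-\vct e_{i'}$. Hence the series
\begin{equation}\label{eq:omega}
\prod_{i\in E}H(\tau_i)^{v_{\sigma,i}}
\end{equation}
are the fixed-point restrictions of an equivariant Chow class on $X_E$ with coefficients in $\Lambda$. Let $\Omega_R$ be its nonequivariant image. This class is invariant under lattice translations of $R$, and $\Omega_{R+R'}=\Omega_R\Omega_{R'}$. For the simplex $\Delta_I=\conv(\vct e_i\mid i\in I)$, it equals $H(\eta_I)$, where $\eta_I$ is the base-point-free divisor class associated with $\Delta_I$.

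We claim that $\int_{X_E}\Omega_R$ is Schur positive. If $\dim R<|E|-1$, then $R$ is a product over a partition $E=E_1\sqcup E_2$. In this case $\Omega_R$ is pulled back from $X_{E_1}\times X_{E_2}$, and the integral vanishes for dimension reasons. If $R$ is the base polytope of a connected matroid $M$, then Cauchy's identity gives
\[
\int_{X_E}\Omega_R=\sum_{\lambda\vdash|E|-1}s_\lambda\int_{X_E}s_\lambda(\mathcal S_M^\vee),
\]
and Theorem \ref{thm:LS} applies. In general, the unit cubes of $\Z^E$ subdivide $R$ into translates of matroid base polytopes. Any function of the vertex $\vct v_\sigma$ is a valuation in $R$, so \eqref{eq:omega} is one as well. Therefore $\int\Omega_R$ is the sum of the integrals for the full-dimensional cells, which proves the claim.

Every torus-orbit closure $V\subset X_E$ is a product $\prod_sX_{E_s}$, and the corresponding face of $R$ is a product $\prod_sR_s$. By \eqref{eq:omega},
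\[
\int_V\Omega_R=\prod_s\int_{X_{E_s}}\Omega_{R_s}.
\]
This is Schur positive by the claim and the Littlewood--Richardson rule. A power of $\eta_E$ is represented by an effective cycle, and hence by a nonnegative combination of orbit closures. Thus $\int\eta_E^k\,\Omega_R$ is Schur positive for every $k$.

Now take $E=\{0\}\cup[n]$ and $R=\sum_Iy_I\Delta_{I\cup\{0\}}$, which projects isomorphically onto $P$. Then $\Omega_R=\prod_IH(\eta_{I\cup\{0\}})^{y_I}$. For $|\vct a|=j$, Postnikov's formula for mixed volumes of simplices \cite[Section 9]{Postnikov} says that
\[
\int\eta_E^{n-j}\prod_I\eta_{I\cup\{0\}}^{a_I}
\]
equals $1$ if $\vct a\in D$, and $0$ otherwise. Hence $\mathcal F_j=\int\eta_E^{n-j}\,\Omega_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}(b)]
Comparing support functions gives $Q=Q(P+\Delta^0_{[n]})$.

The second formula of Lemma \ref{lem:count} remains valid for signed sums that are polymatroids, as is also remarked in \cite{DHLTW}. Indeed, for every integral polymatroid $P'$,
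\[
|Q(P')\cap\Z^n|=\sum_{S\subset[n]}2^{|S|}(-1)^{n-|S|}\,|P'\cap\Z^S|.
\]
The faces $P'\cap\R^S$ are Minkowski additive in $P'$. Lattice-point counts are polynomial on signed Minkowski sums \cite{McMullen,PK}. So both sides of the formula are polynomials in the coefficients, and they agree when these are nonnegative.

The extra summand $\diamondsuit_{[n]}$ adds to each $\vct a\in D$ one entry, which ranges from $0$ to $n-|\vct a|$. Let $\theta_t:\Lambda\to\Z$ be the ring homomorphism with $\theta_t(H(u))=\bigl(\frac{1+u}{1-u}\bigr)^t$. Then
\[
i(Q,t)=\sum_{\vct a\in D}\bar c(n-|\vct a|,t)\prod_Ic(a_I,ty_I)=\sum_{j=0}^n\bar c(n-j,t)\,\theta_t(\mathcal F_j).
\]
By Lemma \ref{lem:schur}, this is a nonnegative combination of the functions $\bar c(n-j,t)\,\theta_t(s_\lambda)$ with $\lambda\vdash j$. The coefficients do not depend on $t$.

The number $\theta_t(s_\lambda)$ is a specialization of a hook Schur function \cite{BR}. It counts tableaux of shape $\lambda$ with weakly increasing rows and columns and entries in $\bar1<1<\dots<\bar t<t$, such that no barred symbol repeats in a row and no unbarred symbol repeats in a column. By standardization, it counts pairs $(T,s)$, where $T$ is a standard tableau of shape $\lambda$ and $s_1\le\dots\le s_j$ are nonzero symbols. In such a pair, barred ties may occur only at descents of $T$, and unbarred ties only at nondescents.

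For each $T$, choose a permutation $\pi_T$ of $[j]$ with the same descent set. Declare the letters $1,\dots,j$ passive, and add an active letter $j+1$ of multiplicity $n-j$. A sequence $s$ for $T$, together with one of the $\bar c(n-j,t)$ multisets for the active letter, is the same as a $t$-filling whose word contains $\pi_T$ as a subword. Hence
\[
\bar c(n-j,t)\,\theta_t(s_\lambda)=\sum_T\sum_wN_w(t),
\]
where $w$ runs over the shuffles of $\pi_T$ with $n-j$ copies of $j+1$. Lemma \ref{lem:word} completes the proof.
\end{proof}

\begin{example}\label{ex:sharp}
Let $P=\{\vct x\in[0,1]^n\mid x_1+\dots+x_n\le n-1\}$ with $n\ge3$. The polytope $tQ(P)$ arises from the cube $[-t,t]^n$ by removing $2^n$ disjoint corners, each containing $\binom{t+n-1}{n}$ lattice points. So its $h^*$-polynomial is that of the cube, which is symmetric of degree $n$, minus $2^nz$. It follows that
\[
B(z)=2^n(z+z^2+\dots+z^{n-2}).
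\]
For $n=5$ this is $32\bigl(z(1+z)^2-z^2\bigr)$, which is not $\gamma$-positive. Thus the summand $\diamondsuit_{[n]}$ in Theorem \ref{thm:gamma}(b) is needed.
\end{example}

\section{Nonreal Zeros}\label{sec:zeros}

\subsection{A Bessel limit}
Fix integers $\nu\ge0$ and $L\ge1$. For $p>L$, let
\[
n=2p+\nu,\qquad I_1=\{1,\dots,p\},\qquad I_2=\{p-L+1,\dots,n\}.
\]
Then $|I_1\cap I_2|=L$, and the bases are $(p-l,\,p+\nu+l)$ for $0\le l\le L$. Let $[a,b]$ denote the indicator function of $\{0,\dots,a\}\times\{0,\dots,b\}$. The indicator function of $D(G)$ is
\begin{equation}\label{eq:boxes}
\sum_{l=0}^L[p-l,\,p+\nu+l]-\sum_{l=0}^{L-1}[p-l-1,\,p+\nu+l].
\end{equation}
The contribution of one box to the Ehrhart series is given by
\begin{align*}
\sum_{t\ge0}\binom{t+a}{a}\binom{t+b}{b}z^t&=\frac{E_{a,b}(z)}{(1-z)^{a+b+1}},&
E_{a,b}(z)&:=\sum_k\binom ak\binom bkz^k,\\
\sum_{t\ge0}\bar c(a,t)\,\bar c(b,t)z^t&=\frac{K_{a,b}(\omega)}{1-z},&
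K_{a,b}(\omega)&:=\sum_k\frac{(-1)^k(a+b-k)!}{k!\,(a-k)!\,(b-k)!}\,\omega^{a+b-2k},
\end{align*}
where $\omega=(1+z)/(1-z)$. The first identity is classical. For the second, \eqref{eq:c} shows that the left side is the coefficient of $u^av^b$ in
\[
\frac1{(1-u)(1-v)-z(1+u)(1+v)}=\frac1{(1-z)\bigl(1+uv-\omega(u+v)\bigr)}.
\]

We write $J_\kappa$ for the Bessel function of the first kind. All facts about it that we use can be found in \cite{Watson}.

\begin{lemma}\label{lem:limit}
As $p\to\infty$, we have, locally uniformly for $x\in\mathbb C$,
\begin{align}
(-1)^p\Bigl(\frac x{2p}\Bigr)^{n+1}h^*_{P_G}\Bigl(-\frac{4p^2}{x^2}\Bigr)&\longrightarrow\sum_{l=0}^{L-1}(-1)^lJ_{\nu+2l+1}(x),\label{eq:limitA}\\
(-1)^p\,\frac{h^*_{Q_G}(z)}{(1-z)^n}\Big|_{\omega=x/2p}&\longrightarrow\sum_{l=0}^{L}(-1)^lJ_{\nu+2l}(x)+\sum_{l=0}^{L-1}(-1)^lJ_{\nu+2l+1}(x).\label{eq:limitB}
\end{align}
Both left sides are real polynomials in $x$.
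\end{lemma}
\begin{proof}
Suppose that $a-p$ and $\kappa=b-a\ge0$ are fixed. Substituting $k=a-i$ gives
\begin{align*}
(-1)^a\Bigl(\frac x{2p}\Bigr)^{a+b}E_{a,b}\Bigl(-\frac{4p^2}{x^2}\Bigr)&=\sum_{i=0}^a(-1)^i\binom ai\binom b{\kappa+i}\Bigl(\frac x{2p}\Bigr)^{\kappa+2i},\\
(-1)^aK_{a,b}\Bigl(\frac x{2p}\Bigr)&=\sum_{i=0}^a\frac{(-1)^i\,(b+i)!}{(a-i)!\,i!\,(\kappa+i)!}\Bigl(\frac x{2p}\Bigr)^{\kappa+2i}.
\end{align*}
In both sums, the $i$th term tends to $(-1)^i(x/2)^{\kappa+2i}/(i!\,(\kappa+i)!)$. For large $p$, its absolute value is at most $(3|x|/2)^{\kappa+2i}/(i!\,(\kappa+i)!)$. So both sums tend to $J_\kappa(x)$ locally uniformly.

By Lemma \ref{lem:count} and \eqref{eq:boxes},
\begin{align*}
h^*_{P_G}(z)&=\sum_{l=0}^LE_{p-l,\,p+\nu+l}(z)-(1-z)\sum_{l=0}^{L-1}E_{p-l-1,\,p+\nu+l}(z),\\
\frac{h^*_{Q_G}(z)}{(1-z)^n}&=\sum_{l=0}^LK_{p-l,\,p+\nu+l}(\omega)-\sum_{l=0}^{L-1}K_{p-l-1,\,p+\nu+l}(\omega).
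\end{align*}
The second line gives \eqref{eq:limitB} directly. In \eqref{eq:limitA}, the first sum carries an extra factor $x/2p\to0$, and the second carries the factor $(1-z)(x/2p)^2=1+(x/2p)^2\to1$.
\end{proof}

\subsection{Two simplices}

\begin{proof}[Proof of Theorem \ref{thm:zeros} for simplices]
Take $L=3$, and write $\mu=\nu+3$ and $J=J_\mu$. The limit in \eqref{eq:limitA} is
\[
J_{\mu-2}-J_\mu+J_{\mu+2}=4J''+J.
\]
Suppose that $h^*_{P_G}$ is real-rooted for infinitely many $p$. Its zeros are then negative, so the left side of \eqref{eq:limitA} has only real zeros. Real-rooted polynomials satisfy Laguerre's inequality $g'^2-gg''\ge0$ on $\R$, and this inequality passes to locally uniform limits. It therefore holds for $g:=x^2(4J''+J)$. We show that it fails for a suitable $\mu$.

Put $\sigma=4\mu^2-3x^2$. Bessel's equation gives
\[
g=-4xJ'+\sigma J,\qquad g'=\sigma J'-\Bigl(2x+\frac{4\mu^2}x\Bigr)J.
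\]
At a positive zero $x$ of $J$, we have $J'\ne0$ and $J''=-J'/x$. There $g''=-(11x+2\sigma/x)J'$, and so
\begin{equation}\label{eq:laguerre}
g'^2-gg''=(\sigma^2-8\sigma-44x^2)\,J'^2.
\end{equation}

Let $j_\mu$ be the first positive zero of $J_\mu$, and put $\delta(\mu)=j_\mu-2\mu/\sqrt3$. We have $j_3>6$, so $\delta(3)>1/\sqrt3$. Since $j_\mu/\mu\to1$, we have $\delta(\mu)\to-\infty$. Since $j_{\mu+1}>j_\mu$, we have $\delta(\mu+1)>\delta(\mu)-2/\sqrt3$. Hence some integer $\mu\ge3$ satisfies $|\delta(\mu)|\le1/\sqrt3$.

For this $\mu$ and $x=j_\mu>6$, we get
\[
|\sigma|=3\,|\delta(\mu)|\,\bigl(2x-\delta(\mu)\bigr)\le2\sqrt3\,x+1.
\]
Thus $\sigma^2-8\sigma\le12x^2+20\sqrt3\,x+9<44x^2$, and \eqref{eq:laguerre} is negative. So for $\nu=\mu-3$ and all large $p$, the polynomial $h^*_{P_G}$ has a nonreal zero.
\end{proof}

\subsection{Two cross polytopes}

Let $\mathbb U=\{\zeta\in\mathbb C\mid|\zeta|<1,\ \im\zeta>0\}$. For $\zeta\in\mathbb U$, put $y=2\zeta/(1+\zeta^2)$. Then $2/y=\zeta+1/\zeta$ has negative imaginary part, so $\im y>0$.

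\begin{lemma}\label{lem:ratio}
For each fixed $s\ge0$, the ratio $J_{\nu+s+1}(\nu y)/J_{\nu+s}(\nu y)$ tends to $\zeta$ as $\nu\to\inf ty$, locally uniformly on $\mathbb U$.
\end{lemma}
\begin{proof}
Call this ratio $r_{\nu,s}$. We have
\[
\frac{J_{\kappa+1}(x)}{J_\kappa(x)}=\sum_j\Bigl(\frac1{j-x}-\frac1{j+x}\Bigr),
\]
where $j$ runs over the positive zeros of $J_\kappa$. Hence $r_{\nu,s}$ is holomorphic on $\mathbb U$ and has positive imaginary part. The three-term recurrence gives
\[
\frac1{r_{\nu,s}}=\frac{2(\nu+s+1)}{\nu y}-r_{\nu,s+1},
\]
so $|r_{\nu,s}|\le1/|\im(2/y)|$. By Vitali's theorem, it suffices to prove pointwise convergence.

Fix $\zeta$, and pass to any subsequence along which $r_{\nu,s}$ has a limit $\rho_s$ for every $s$. Then $\rho_s=1/(\zeta+1/\zeta-\rho_{s+1})$, which can be rewritten as
\[
\frac{\rho_s-\zeta}{\rho_s-1/\zeta}=\zeta^2\,\frac{\rho_{s+1}-\zeta}{\rho_{s+1}-1/\zeta}.
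\]
These quotients are bounded in $s$, since the $\rho_s$ are bounded and $\im\rho_s\ge0>\im(1/\zeta)$. As $|\zeta|<1$, iterating the identity gives $\rho_s=\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zeros} for cross polytopes]
Take $L=2$. The limit in \eqref{eq:limitB} is
\[
f_\nu=J_\nu+J_{\nu+1}-J_{\nu+2}-J_{\nu+3}+J_{\nu+4}.
\]
By Lemma \ref{lem:ratio}, as $\nu\to\infty$,
\[
\frac{f_\nu(\nu y)}{J_\nu(\nu y)}\longrightarrow1+\zeta-\zeta^2-\zeta^3+\zeta^4=\zeta^2(\xi^2+\xi+1),\qquad\xi=\frac1\zeta-\zeta.
\]
The equation $1/\zeta-\zeta=e^{2\pi i/3}$ has two solutions, whose product is $-1$. They are neither real nor of modulus one, since $e^{2\pi i/3}$ is neither real nor purely imaginary. So one of them, or its conjugate, lies in $\mathbb U$ and is a zero of the limit.

By Hurwitz's theorem, $f_\nu$ has a nonreal zero for every large $\nu$. Fix such a $\nu$. A second application of Hurwitz's theorem shows that the left side of \eqref{eq:limitB} has a nonreal zero for all large $p$. The corresponding $z=(\omega-1)/(\omega+1)$ is a nonreal zero of $h^*_{Q_G}$.
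\end{proof}

\section{Log-Concavity of Lattice-Point Counts}\label{sec:logconcave}

For a discrete polymatroid $D\subset\Z^m_{\ge0}$ with rank function $f$, define
\[
Z(t):=\sum_{\vct a\in D}\prod_{i=1}^m\binom{t+a_i-1}{a_i}.
\]
By Lemma \ref{lem:count}, $Z(t)=i(P_G,t)$ when $D=D(G)$. We compare $Z$ with the Ehrhart polynomial of a product of simplices.

\begin{lemma}\label{lem:monotone}
For every $\vct b\in D$, the function $R(t)=Z(t)\big/\prod_i\binom{t+b_i}{b_i}$ is nondecreasing for real $t\ge0$.
\end{lemma}
\begin{proof}
Let $t>0$. For $j\ge0$, put
\[
F_i(j)=\binom{t+j}{j}\Big/\binom{t+b_i}{b_i},\qquad
p_i(j)=F_i(j)-F_i(j-1)=\frac t{t+j}F_i(j),
\]
where $F_i(-1)=0$. Then $R=\sum_{\vct a\in D}\prod_ip_i(a_i)$. Differentiate with respect to $t$. The set $D$ is closed downwards, so the terms in which the $i$th factor is differentiated telescope along each line parallel to $\vct e_i$. With $J(\vct a)=\{i\mid\vct a+\vct e_i\notin D\}$, we obtain
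\[
R'=\sum_{\vct a\in D}\ \sum_{i\in J(\vct a)}\partial_tF_i(a_i)\prod_{k\ne i}p_k(a_k).
\]

Put $S(a)=\sum_{j=1}^a1/(t+j)$. Then
\[
\partial_tF_i(a)=F_i(a)\bigl(S(a)-S(b_i)\bigr)=\frac{p_i(a)}t\,(t+a)\bigl(S(a)-S(b_i)\bigr).
\]
We claim that $(t+a)(S(a)-S(b))\ge a-b$ for all $a,b\ge0$. If $a\ge b$, the left side is a sum of $a-b$ numbers, each at least $1$. If $a<b$, it is minus a sum of $b-a$ numbers, each at most $1$. This proves the claim, and therefore
\[
R'\ge\frac1t\sum_{\vct a\in D}\Bigl(\prod_kp_k(a_k)\Bigr)\sum_{i\in J(\vct a)}(a_i-b_i).
\]
By Lemma \ref{lem:polymatroid}(3), the inner sum equals $f(J(\vct a))-\vct b(J(\vct a))$, which is nonnegative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:logconcave}]
Replacing $t$ by $t+1$ multiplies the term of $Z(t)$ indexed by $\vct a$ by $\prod_i(1+a_i/t)$. This gives the first inequality. For every $\vct b\in D$, Lemma \ref{lem:monotone} gives
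\[
\frac{Z(t)}{Z(t-1)}\ge\prod_i\binom{t+b_i}{b_i}\Big/\binom{t-1+b_i}{b_i}=\prod_i\Bigl(1+\frac{b_i}t\Bigr),
\]
which is the second.
\end{proof}

\begin{remark}
The same proof applies to every sum $\Delta_{I_1}+\dots+\Delta_{I_m}$ of coordinate simplices, whether or not they share a vertex. By \cite[Theorem 11.3]{Postnikov}, its Ehrhart polynomial is $Z(t)$ for the set $D$ defined by $\vct a(J)\le|\bigcup_{i\in J}I_i|-1$ for nonempty $J$. This set is a discrete polymatroid, by Dilworth truncation.
\end{remark}

\section{Further Questions}\label{sec:questions}

Theorem \ref{thm:zeros} rules out real-rootedness as a route to log-concavity of $h^*_{P_G}$. Theorem \ref{thm:logconcave} suggests another.

\begin{problem}
Let $\vct b$ be a base of $D(G)$ that minimizes $\sum_ib_i^2$. Let $\sum_kg_kz^k$ be the $h^*$-polynomial of a product of unimodular simplices of dimensions $b_1,\dots,b_m$. Do the coefficients of $h^*_{P_G}$ satisfy
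\[
\frac{h^*_{k+1}}{h^*_k}\le\frac{g_k}{g_{k-1}}\le\frac{h^*_k}{h^*_{k-1}}
\]
whenever the denominators are nonzero? This would imply that $h^*_{P_G}$ is log-concave.
\end{problem}

\begin{problem}
The polytopes in Example \ref{ex:sharp} have a unimodal part $B$, although it is not $\gamma$-positive for $n=5$. Do the inequalities \eqref{eq:alt} hold for $Q(P)$, for every full-dimensional integral polymatroid $P$? This is a sign-symmetric analogue of the conjecture of De Loera, Haws and K\"oppe.
\end{problem}

\begin{problem}
Is the sequence $i(P,0),i(P,1),i(P,2),\dots$ log-concave for every lattice generalized permutohedron $P$?
\end{problem}

\begin{thebibliography}{99}
\small
\bibitem{APP} K.~Adiprasito, S.~A. Papadakis, and V.~Petrotou. Lattice polytopes and semigroup algebras: generic Lefschetz properties and Hodge--Riemann relations. Preprint, 2025.
\bibitem{ABD} F.~Ardila, C.~Benedetti, and J.~Doker. Matroid polytopes and their volumes. \emph{Discrete Comput. Geom.}, 43:841--854, 2010.
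\bibitem{AC} C.~A. Athanasiadis and F.~Chapoton. Polytopes and posets associated to preorders. arXiv:2605.26916, 2026.
\bibitem{BJM} M.~Beck, K.~Jochemko, and E.~McCullough. $h^*$-polynomials of zonotopes. \emph{Trans. Amer. Math. Soc.}, 371:2021--2042, 2019.
\bibitem{BR} A.~Berele and A.~Regev. Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras. \emph{Adv. Math.}, 64:118--175, 1987.
\bibitem{BEST} A.~Berget, C.~Eur, H.~Spink, and D.~Tseng. Tautological classes of matroids. \emph{Invent. Math.}, 233:951--1039, 2023.
\bibitem{BF} A.~Berget and A.~Fink. Equivariant $K$-theory classes of matrix orbit closures. \emph{Int. Math. Res. Not.}, 2022.
\bibitem{Branden} P.~Br\"and\'en. Counterexamples to the Neggers--Stanley conjecture. \emph{Electron. Res. Announc. Amer. Math. Soc.}, 10:155--158, 2004.
\bibitem{DHLTW} Z.~Dai, Q.~Hou, Z.~Liu, W.~Thawinrak, and H.~Wang. Counting lattice points in Minkowski sums of cross polytopes. arXiv:2608.16037, 2026.
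\bibitem{DHK} J.~A. De~Loera, D.~C. Haws, and M.~K\"oppe. Ehrhart polynomials of matroid polytopes and polymatroids. \emph{Discrete Comput. Geom.}, 42:670--702, 2009.
\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and their Applications}, pages 69--87. Gordon and Breach, 1970.
\bibitem{Ferroni} L.~Ferroni. On the Ehrhart polynomial of minimal matroids. \emph{Discrete Comput. Geom.}, 68:255--273, 2022.
\bibitem{FH} L.~Ferroni and A.~Higashitani. Examples and counterexamples in Ehrhart theory. \emph{EMS Surv. Math. Sci.}, 2024.
\bibitem{Fu} H.~Fu. Real-rootedness and ultra log-concavity of rank-two matroid Ehrhart $h^*$-polynomials. arXiv:2609.37439, 2026.
\bibitem{HH} J.~Herzog and T.~Hibi. Discrete polymatroids. \emph{J. Algebraic Combin.}, 16:239--268, 2002.
\bibitem{Kalman} T.~K\'alm\'an. A version of Tutte's polynomial for hypergraphs. \emph{Adv. Math.}, 244:823--873, 2013.
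\bibitem{LS} M.~Larson and A.~Stapledon. Positivity properties of Schur classes. arXiv:2609.13025, 2026.
\bibitem{McMullen} P.~McMullen. Valuations and Euler-type relations on certain classes of convex polytopes. \emph{Proc. London Math. Soc.}, 35:113--135, 1977.
\bibitem{OT} H.~Ohsugi and A.~Tsuchiya. Enriched chain polytopes. \emph{Israel J. Math.}, 237:485--500, 2020.
\bibitem{Petersen} T.~K. Petersen. Enriched $P$-partitions and peak algebras. \emph{Adv. Math.}, 209:561--610, 2007.
\bibitem{Postnikov} A.~Postnikov. Permutohedra, associahedra, and beyond. \emph{Int. Math. Res. Not.}, 2009(6):1026--1106.
\bibitem{Preorder} Preorder-filter polytopes: lattice-point enumeration, magic positivity, and beyond. arXiv:2612.13314, 2026.
\bibitem{PK} A.~V. Pukhlikov and A.~G. Khovanskii. Finitely additive measures of virtual polyhedra. \emph{St. Petersburg Math. J.}, 4:337--356, 1993.
\bibitem{Stapledon} A.~Stapledon. Inequalities and Ehrhart $\delta$-vectors. \emph{Trans. Amer. Math. Soc.}, 361:5615--5626, 2009.
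\bibitem{Stembridge} J.~R. Stembridge. Enriched $P$-partitions. \emph{Trans. Amer. Math. Soc.}, 349:763--788, 1997.
\bibitem{Watson} G.~N. Watson. \emph{A Treatise on the Theory of Bessel Functions}. Cambridge University Press, second edition, 1944.
\end{thebibliography}

\end{document}
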